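# Exact rates of convex aggregation in multiclass classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramovich and Davidovitch-Servadio determined the rates of multiclass convex aggregation up to logarithmic factors, with unspecified dependence on the size of the scores. We determine these rates up to universal constants. For the multinomial logistic loss, we find the minimax excess risk jointly in the sample size, the dictionary size, the number of classes and the score bound. For the 0/1 loss, we prove the rate $\sqrt{M/n}$ for any number of classes. This also gives the optimal agnostic sample complexity of multiclass linear classifiers.

## 1. Introduction

### Setting

We observe $n$ independent examples from an arbitrary distribution $P$ on $\mathcal X\times[K]$. A dictionary consists of $M$ functions $f_j:\mathcal X\to\mathbb R^K$. Let $\Delta_M$ be the probability simplex, and put
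$$f_\theta=\sum_j\theta_jf_j,\qquad p_\theta(\cdot|x)=\operatorname{softmax}f_\theta(x),\qquad h_\theta(x)=\arg\max_k f_{\theta,k}(x).$$
Ties go to the smallest label. The logistic risk of a conditional distribution $q$ is $R(q)=\mathbb E[-\ln q(Y|X)]$. As in [1], aggregates may be improper. The optimal rate of convex aggregation is
$$\mathcal E=\mathcal E(n,M,K,B)=\sup_{\mathcal X,\ \|f_j\|_\infty\le B}\ \inf_{\hat q}\ \sup_P\Big(\mathbb ER(\hat q)-\min_{\theta\in\Delta_M}R(p_\theta)\Big).$$
The paper [1] also requires $\sum_kf_{jk}=0$. Our lower bounds use dictionaries bounded by $B/2$, which can be centered, so all results hold with or without this constraint.

Write $\operatorname{Log}u=\ln(e+u)$. The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, are universal. Measurability is left implicit.

### Previous results

**Logistic loss.** Corollary 3 and Theorem 9 of [1] give, when $\ln(1+M/\sqrt n)<n$,
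$$c\min\Big\{\frac Mn,\sqrt{\frac{\ln(1+M/\sqrt n)}n}\Big\}\le\mathcal E\le c(B)\min\Big\{\sqrt{\frac{\ln M}n},\frac{KM}n,\frac Mn\operatorname{Log}\frac nM\Big\}.$$
For fixed $M,B$ and large $K$, the two sides differ by a factor of order $\ln n$.

For logistic regression in dimension $d$, let $B$ be the product of the norm bounds on parameters and features. Online methods give excess risk of order $(d/n)\operatorname{Log}(Bn/d)$ [9, 11]. Logarithmic growth is unavoidable for cumulative regret; see [8] for recent sharp results. For two classes, Mourtada and Gaïffas [16] obtained $(d+B^2)/n$ with Euclidean norms, and Qian, Rakhlin and Zhivotovskiy [18] obtained $(d\ln n)/n$ without a norm bound.

**0/1 loss.** Theorem 7 of [1] gives the upper bound $\sqrt{M\ln K/n}$, against a lower bound of $\min\{1,\sqrt{M/n}\}$. Daniely and Shalev-Shwartz [6, Appendix A] remove $K$ at the price of another logarithm: their sample complexity is $O((M\ln(M/\varepsilon)+\ln(1/\delta))/\varepsilon^2)$. The recent general multiclass bounds [5, 14, 17] also have logarithmic factors in their leading term.

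### New results

**Theorem 1.** Let $n\ge1$, $M\ge3$, $K\ge2$, $B\ge1$ and $m=\min\{M,n\}$. Then
$$\mathcal E(n,M,K,B)\asymp\min\Big\{B,\ \frac mn\operatorname{Log}\frac{nK}m,\ \varphi\Big\},$$
where
$$\varphi=\begin{cases}\dfrac Mn\operatorname{Log}\dfrac{B\sqrt m}M,&M\le B\sqrt n,\\[2ex] B\sqrt{\dfrac1n\operatorname{Log}\dfrac M{B\sqrt n}},&M>B\sqrt n.\end{cases}$$

For fixed $B$, this shows that the lower bound of [1] is attained uniformly in $K$. When $B$ grows, the theorem also improves that lower bound. For example,
$$\mathcal E\asymp\frac Mn\operatorname{Log}\min\Big\{\frac B{\sqrt M},\frac{nK}M\Big\}\qquad\text{if }M\le\min\{n,B\sqrt n\}.$$

**Theorem 2.** For all $M,K\ge2$ and every dictionary, bounded or not, there is an aggregate $\hat h$ such that for every $P$,
$$\mathbb E\,P(\hat h(X)\ne Y)\le\inf_{\theta\in\Delta_M}P(h_\theta(X)\ne Y)+C\sqrt{M/n}.$$
For each $\delta\in(0,1)$, there is also an aggregate with excess risk at most $C\sqrt{(M+\ln(1/\delta))/n}$ with probability at least $1-\delta$. Both statements remain true with $\mathbb R^M$ in place of $\Delta_M$. The minimax expected excess risk has order $\min\{1,\sqrt{M/n}\}$.

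The main tool for Theorem 1 applies to general log-concave likelihoods. Let $\Theta\subset\mathbb R^d$ be compact and convex, with nonempty interior. Let $p_\theta(y|x)$ be positive conditional densities such that each loss $\theta\mapsto-\ln p_\theta(y|x)$ is convex and continuous. Define
$$\rho(d\theta)\propto e^{-\lambda\|\theta-\theta_0\|_2^2/2}\prod_{i=1}^np_\theta(Y_i|X_i)^\eta\,\mathbf 1_\Theta(\theta)\,d\theta,\qquad \hat q=\int p_\theta\,\rho(d\theta).\tag{1}$$

**Theorem 3.** The following bounds on the expected excess risk over $\Theta$ hold for every $P$.

(a) Suppose each loss has oscillation at most $\beta>1$ on $\Theta$. Then (1) with $\lambda=0$ and $\eta=(\ln\beta)/\beta$ achieves $\dfrac{\beta d}{(n+1)\ln\beta}$.

(b) Suppose each loss is $G$-Lipschitz and $\|\theta-\theta_0\|_2\le r$ on $\Theta$. Then (1) with $\lambda=G^2/4$ and $\eta=1/3$ achieves $\dfrac{3d+3G^2r^2/8}{n+1}$.

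(c) Under the assumptions of (b), some estimator achieves $C\dfrac dn\operatorname{Log}\dfrac{Gr}{\sqrt d}$.

By (a), a single tempered posterior on $\Delta_M$ has excess risk at most $4B(M-1)/((n+1)\ln4B)$ for every $K$. Part (b) extends the rate of [16] to any number of classes, and (c) improves its dependence on the norm.

The estimators attaining Theorems 1 and 2 are improper, and we make no claim of computational efficiency.

## 2. Tempered posteriors

We prove Theorem 3(a) and (b). Høgsgaard, Rebeschini and Wegel [10] compared the leave-one-out loss of exponential weights with the full-sample posterior mean loss, for finite dictionaries and strongly convex losses. We obtain this comparison without strong convexity, through a self-concordance inequality of the type used by Bach [2].

We use the Brascamp–Lieb inequality [3] in the following form. Suppose $\mu\propto e^{-V}$ on a convex body and $V-\lambda\|\cdot\|_2^2/2$ is convex, with $\lambda>0$. Then $\operatorname{Var}_\mu u\le\lambda^{-1}\mathbb E_\mu\|\nabla u\|_2^2$ for every Lipschitz $u$.

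Fix $n+1$ examples, with losses $\ell_1,\dots,\ell_{n+1}$. Put
$$V=\eta\sum_{i=1}^{n+1}\ell_i+\frac\lambda2\|\theta-\theta_0\|_2^2,\qquad\mu\propto e^{-V}\mathbf 1_\Theta.$$
Let $q_{-i}$ be the estimator (1) trained without example $i$, and let $\Lambda(t)=\ln\mathbb E_\mu e^{t(\ell_i-\mathbb E_\mu\ell_i)}$. Then
$$-\ln q_{-i}(Y_i|X_i)=\ln\frac{\mathbb E_\mu e^{\eta\ell_i}}{\mathbb E_\mu e^{(\eta-1)\ell_i}}=\mathbb E_\mu\ell_i+\Lambda(\eta)-\Lambda(\eta-1).\tag{2}$$

**Step 1: $\Lambda(\eta)\le\Lambda(\eta-1)$.** Let $\mathbb E_t$ denote expectation under $\mu_t\propto e^{t\ell_i}\mu$, and put $g=\ell_i-\mathbb E_t\ell_i$. Then $\Lambda''(t)=\mathbb E_tg^2$ and $\Lambda'''(t)=\mathbb E_tg^3$.

In case (a), $|g|\le\beta$, so $|\Lambda'''|\le\beta\Lambda''$.

In case (b), the potential $V-t\ell_i$ is $\lambda$-strongly convex for $t\le\eta$. Hence
$$\operatorname{Var}_t(g^2)\le4G^2\lambda^{-1}\mathbb E_tg^2=16\,\mathbb E_tg^2.$$
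By Cauchy–Schwarz, $|\mathbb E_tg^3|=|\operatorname{Cov}_t(g,g^2)|\le4\,\mathbb E_tg^2$. Set $\beta=4$ in this case.

In both cases $e^{\beta\eta}\le\beta$, and $|\Lambda'''|\le\beta\Lambda''$ on $[\eta-1,\eta]$. On this interval we therefore have
$$e^{-\beta|t|}\Lambda''(0)\le\Lambda''(t)\le e^{\beta|t|}\Lambda''(0).$$
Since $\Lambda(0)=\Lambda'(0)=0$, integrating twice gives
$$\Lambda(\eta)\le\frac{\Lambda''(0)}{\beta^2}\big(e^{\beta\eta}-1-\beta\eta\big),\qquad\Lambda(\eta-1)\ge\frac{\Lambda''(0)}{\beta^2}\big(e^{-\beta(1-\eta)}-1+\beta(1-\eta)\big).$$
The first bracket minus the second equals $e^{\beta\eta}-e^{-\beta(1-\eta)}-\beta\le0$.

**Step 2: $\mathbb E_\mu V\le\min V+d$.** This is a standard fact (cf. [12]). Subtract a constant so that $\min V=V(\theta^\circ)=0$, and put $Z(t)=\int_\Theta e^{-tV}$. For $0<t\le1$, convexity gives $V(\theta^\circ+t(\theta-\theta^\circ))\le tV(\theta)$. A change of variables yields $t^dZ(t)\le Z(1)$. The derivative of $t^dZ(t)$ at $1$ is therefore nonnegative, which is the claim.

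Summing (2) and using both steps, we get for every $\theta\in\Theta$
$$\sum_i-\ln q_{-i}(Y_i|X_i)\le\frac{\mathbb E_\mu V}\eta\le\sum_i\ell_i(\theta)+\frac{d+\lambda\|\theta-\theta_0\|_2^2/2}\eta.$$
Take expectations, use exchangeability, and divide by $n+1$. ∎

## 3. Upper bound in Theorem 1

We need the progressive mixture rule [4, 20]. As with the transductive priors of [18], we allow its candidates to depend on the covariates.

**Lemma 4.** Let $\mathcal Q$ be a set of at most $N$ conditional distributions, depending only on the multiset $\{X_1,\dots,X_{n+1}\}$. Some estimator based on $n$ examples satisfies
$$\mathbb ER(\hat q)\le\frac1{n+1}\Big(\mathbb E\min_{q\in\mathcal Q}\sum_{i=1}^{n+1}-\ln q(Y_i|X_i)+\ln N\Big).$$

*Proof.* Form $\mathcal Q$ with the test covariate as $X_{n+1}$. For $0\le i\le n$, let $q_i$ be the mixture of $\mathcal Q$ with weights proportional to $\prod_{j\le i}q(Y_j|X_j)$. Predict with the average of the $q_i$.

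By convexity, the expected risk is at most the average of the terms $\mathbb E[-\ln q_i(Y_{n+1}|X_{n+1})]$. Exchanging examples $i+1$ and $n+1$ changes neither $\mathcal Q$ nor $q_i$, so the $i$th term equals $\mathbb E[-\ln q_i(Y_{i+1}|X_{i+1})]$. The sum of these losses telescopes to $-\ln\big(|\mathcal Q|^{-1}\sum_q\prod_{j\le n+1}q(Y_j|X_j)\big)$. ∎

Predicting the uniform distribution gives $\mathcal E\le\min\{2B,\ln K\}$. This proves the first bound in Theorem 1, and also the second when $M\ge n$. We now prove the remaining bounds.

### 3.1. The bound $\varphi$ when $M\le\min\{n,B\sqrt n\}$

Suppose a parameter set in $\mathbb R^d$ is covered by $N$ convex bodies, on each of which Theorem 3(b) applies with $G^2r^2\le d$. Train one estimator per body on half the sample, and combine them by Lemma 4 on the other half. The expected excess risk is at most
$$(7d+2\ln N)/n.\tag{3}$$
A set of radius $r$ is covered by at most $(1+2Gr/\sqrt d)^d$ balls of radius $\sqrt d/G$ centered in the set. Intersecting these balls with $\Theta$ proves Theorem 3(c).

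For aggregation, the losses are convex on all of $\mathbb R^M$. Their partial derivatives are bounded by $2B$, so we may take $G=2B\sqrt M$. Let $s=\lceil B\sqrt M\rceil$, and cover $\Delta_M$ by the cubes
$$u/s+[0,1/s]^M,\qquad u\in\mathbb Z_{\ge0}^M,\quad\|u\|_1\le s.$$
Each has radius $r=\sqrt M/(2s)$, so $G^2r^2\le M$. There are $\binom{M+s}M\le(e(1+s/M))^M$ cubes. Thus (3) gives
$$\mathcal E\lesssim\frac Mn\operatorname{Log}\frac B{\sqrt M}.$$

### 3.2. The bound $\varphi$ in the other cases

We use Maurey's sampling argument, as in [19]. Write $\ell(v,y)=\ln\sum_ke^{v_k}-v_y$. Let $\xi$ be a sum of $j$ independent centered random vectors, each coordinate of which ranges over an interval of length at most $2b$. Jensen's inequality and Hoeffding's lemma give
$$\mathbb E\,\ell(v+\xi,y)\le\ln\sum_ke^{v_k}\mathbb Ee^{\xi_k}-v_y\le\ell(v,y)+jb^2/2.\tag{4}$$

Given $\theta\in\Delta_M$ and an integer $s\ge1$, write $s\theta=\lfloor s\theta\rfloor+j\nu$, where $\nu\in\Delta_M$ and $j\le\min\{s,M\}$ is an integer. Replace $j\nu$ by a sum of $j$ independent vertices drawn from $\nu$. This gives a random point of the grid $\Delta_M\cap s^{-1}\mathbb Z^M$, and (4) applies with $b=B/s$. Lemma 4 on this grid yields
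$$\mathcal E\le\frac{\min\{s,M\}B^2}{2s^2}+\frac1n\ln\binom{M+s}s.\tag{5}$$

If $n\le M\le B\sqrt n$, take $s=\lceil B\sqrt n\rceil$. Then (5) gives $\mathcal E\lesssim(M/n)\operatorname{Log}(B\sqrt n/M)=\varphi$.

If $M>B\sqrt n$, put $u=M/(B\sqrt n)$ and $L=\operatorname{Log}u$. We may assume $L\le n$, since otherwise $\varphi\ge B$. Take $s=\lceil B\sqrt{n/L}\rceil\asymp B\sqrt{n/L}$. Then
$$\ln\binom{M+s}s\le s\ln\big(e(1+u\sqrt L)\big)\lesssim sL,$$
so (5) gives $\mathcal E\lesssim B\sqrt{L/n}=\varphi$.

### 3.3. The second bound when $M<n$

We use the following consequence of Sauer's lemma:

**(S)** If $H\ge M$, then $H$ homogeneous linear inequalities on $\mathbb R^M$ have at most $(eH/M)^M$ patterns of truth values.

On $\Delta_M$, affine inequalities can be written as homogeneous ones.

Put $\varepsilon=M/(2n)$, $J=\lceil\varepsilon^{-1}\ln(K/\varepsilon)\rceil$ and $D_{ikl}(\theta)=f_{\theta,l}(X_i)-f_{\theta,k}(X_i)$. Partition $\Delta_M$ according to the inequalities
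$$D_{ikl}(\theta)\ge j\varepsilon,\qquad i\le n+1,\quad k,l\in[K],\quad j\in\mathbb Z,\ |j|\le J.$$
By (S), the logarithm of the number of cells is $O(M\operatorname{Log}(nK/M))$. Choose a representative $\theta'$ of each cell, and let $\mathcal Q$ consist of the distributions $q_{\theta'}=(1-\varepsilon)p_{\theta'}+\varepsilon/K$. This construction depends only on the multiset of covariates.

We claim that $q_{\theta'}(k|X_i)\ge e^{-4\varepsilon}p_\theta(k|X_i)$ for every $\theta$ in the cell of $\theta'$. This is clear if $p_\theta(k|X_i)\le\varepsilon/K$. Otherwise $D_{ikl}(\theta)<J\varepsilon$ for all $l$, and hence
$$D_{ikl}(\theta')\le\max\{D_{ikl}(\theta)+\varepsilon,\,-J\varepsilon\}.$$
Exponentiating and summing over $l$ gives
$$\frac1{p_{\theta'}(k|X_i)}\le\frac{e^\varepsilon}{p_\theta(k|X_i)}+\varepsilon\le\frac{e^{2\varepsilon}}{p_\theta(k|X_i)}.$$
Since $1-\varepsilon\ge e^{-2\varepsilon}$, the claim follows. Lemma 4 now gives $\mathcal E\lesssim(M/n)\operatorname{Log}(nK/M)$, completing the upper bound. ∎

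## 4. Lower bound in Theorem 1

We bound the supremum over $P$ from below by an average over a prior. Dictionaries with fewer than $M$ elements are padded by repetition.

### 4.1. Label groups

Given $2\le N\le K$, put $a=\lfloor K/N\rfloor$ and fix disjoint sets $\mathcal Y_1,\dots,\mathcal Y_N$ of $a$ labels each. Call the other labels *spare*. Note that $K\le2Na$.

Suppose that, given $X=x$, the label is uniform on $\mathcal Y_{g(x)}$, where $g$ is drawn from a prior. We use two facts.

**(F1)** Given the sample, the expected loss of any estimator at $x$ is at least $\ln a$ plus the posterior entropy of $g(x)$. This holds because cross-entropy is at least entropy.

**(F2)** Say that a score vector has *margin* $\gamma$ if it is constant on $\mathcal Y_{g(x)}$ and at least $\gamma$ lower on all other labels. Its loss is then at most $\ln(a+Ke^{-\gamma})\le\ln a+2Ne^{-\gamma}$.

Suppose also that the values of $g$ are independent and uniform on $[N]$, and that $P(X=x)\le1/(2n)$. Then $x$ is absent from the sample with probability at least $1/2$. Relative to a score with margin $5\ln N$, every estimator therefore has expected excess loss at $x$ of at least
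$$\tfrac12\ln N-2N^{-4}\ge\tfrac14\ln N.\tag{6}$$

### 4.2. A random dictionary

**Lemma 5.** Let $r,t,s$ be positive integers, $\mathcal X=[rt]$ and $0<\gamma\le B/(4\sqrt r)$. For $g\in[N]^{rt}$, put $v_g(x)_k=\gamma\mathbf 1\{k\in\mathcal Y_{g(x)}\}$. There is a random dictionary of size $s2^t$, bounded by $B/2$, such that for every fixed $g$ and $P$,
$$\mathbb E\min_\theta R(p_\theta)\le R(\operatorname{softmax}v_g)+2r\gamma^2/s.$$

*Proof.* Split $\mathcal X$ into $t$ blocks of size $r$. Let $\mu_r$ be the expected absolute value of an average of $r$ independent random signs. Khintchine's inequality gives $\mu_r\ge1/(2\sqrt r)$. Put $b=\gamma/\mu_r\le2\gamma\sqrt r\le B/2$.

Draw independent signs $\xi_i(x,l)$ for $i\in[s]$, $x\in\mathcal X$ and $l\in[N]$. For $\sigma\in\{\pm1\}^t$, define
$$f_{i,\sigma}(x)_k=b\,\sigma_{\mathrm{block}(x)}\,\xi_i(x,l)\qquad(k\in\mathcal Y_l),$$
with value zero on spare labels.

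Given $g$, let $\sigma^i$ record the sign of $\sum_x\xi_i(x,g(x))$ on each block, with $\operatorname{sign}0=1$. By symmetry within a block, the mean of $\sigma^i_{\mathrm{block}(x)}\xi_i(x,l)$ is $\mu_r$ when $l=g(x)$. By independence it is zero otherwise. So the functions $f_{i,\sigma^i}$ are independent and have mean $v_g$. By (4), their average has expected additional loss at most $b^2/(2s)\le2r\gamma^2/s$. ∎

In both applications below, the prior on $P$ is independent of the dictionary. The averaged lower bound therefore holds for some fixed dictionary.

**Lemma 6.** Suppose that $400r2^t\le M$, or that $r=1$ and $2^t\le M$. Then $\mathcal E\gtrsim\min\{1,B^2/r,rt/n\}$.

*Proof.* We use Assouad's argument. Take $N=2$ and $\gamma^2=\min\{1,B^2/(16r),rt/(2n)\}$. Let $g$ and $X$ be uniform, and let $Y$ have conditional law $\operatorname{softmax}v_g(X)$.

The two possible conditional laws $\pi_1,\pi_2$ have the same normalizer $Z=K+a(e^\gamma-1)\in[2a,5a]$. Thus
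$$\mathrm{KL}(\pi_1\|\pi_2)=\frac{\gamma a(e^\gamma-1)}Z\le\gamma^2,\qquad\mathrm{TV}(\pi_1,\pi_2)=\frac{a(e^\gamma-1)}Z\ge\frac\gamma5.$$
By Pinsker's inequality, $\mathrm{KL}(\pi_1\|q)+\mathrm{KL}(\pi_2\|q)\ge\gamma^2/25$ for every $q$.

Changing one value of $g$ changes the law of the sample by at most $n\gamma^2/(rt)\le1/2$ in relative entropy, and hence by at most $1/2$ in total variation. For each $x$, pair the functions $g$ that differ only at $x$. The average excess loss at $x$ over $\operatorname{softmax}v_g$ is then at least $\frac12\cdot\frac12\cdot\gamma^2/25=\gamma^2/100$.

Lemma 5 with $s=400r$ loses at most $\gamma^2/200$. When $r=1$, we can instead use the $2^t$ functions $v_g$ themselves as the dictionary. ∎

**Lemma 7.** Suppose that $2\le N\le K$, $rt\ge2n$, $\ln N\le B/(20\sqrt r)$ and $\lceil400r\ln N\rceil2^t\le M$. Then $\mathcal E\ge\frac18\ln N$.

*Proof.* Let $g$ and $X$ be uniform, and let $Y$ be uniform on $\mathcal Y_{g(X)}$. Apply (6) and Lemma 5 with $\gamma=5\ln N$ and $s=\lceil400r\ln N\rceil$. The approximation error is at most $\frac18\ln N$. ∎

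### 4.3. The case $M>B\sqrt n$

Put
$$u=\frac M{B\sqrt n},\qquad t=\min\{n,\max\{1,\lfloor\log_2u\rfloor\}\},\qquad\omega=B\sqrt{t/n}.$$
Then $2^t\le\min\{2u,M\}$ and $\omega\asymp\min\{B,\varphi\}$. Since $(m/n)\operatorname{Log}(nK/m)\lesssim\ln K$, it suffices to prove $\mathcal E\gtrsim\min\{\ln K,\omega\}$.

First take $r=\lceil B\sqrt{n/t}/1600\rceil\asymp B\sqrt{n/t}$. If $r\ge2$, then $r\le B\sqrt n/800$, so $400r2^t\le M$. Lemma 6 therefore applies whether or not $r=1$, and gives $\mathcal E\gtrsim\min\{1,\omega\}$.

Next take $r=\lceil2n/t\rceil\le3n/t$ and $N=\min\{K,\lfloor e^{c\omega}\rfloor\}$, with $c=1/4800$. If $N=1$, then $\omega\lesssim1$ and the preceding bound suffices. Otherwise,
$$\ln N\le c\sqrt3\,B/\sqrt r,\qquad\lceil400r\ln N\rceil2^t\le800\cdot\frac{3n}t\cdot c\omega\cdot2u\le M.$$
Lemma 7 gives $\mathcal E\gtrsim\ln N\gtrsim\min\{\ln K,\omega\}$.

### 4.4. The case $M\le B\sqrt n$

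Here $B^2/M\ge M/n$. Lemma 6 with $t=1$ and $r=\max\{1,\lfloor M/800\rfloor\}$ gives
$$\mathcal E\gtrsim m/n.\tag{7}$$
To obtain the logarithmic factors, we embed Euclidean models. Put $d=\max\{2,\lfloor M/4\rfloor\}\asymp M$ and $v=B\sqrt m/M$.

**Lemma 8.** There is a universal $\kappa>0$ with the following property. Suppose $\alpha(x,k)\in\mathbb R$ and $\Phi(x,k)\in\mathbb R^d$ satisfy $|\alpha|\le\kappa B$ and $\|\Phi\|_2\le\kappa B$. Then all the score functions $\alpha+\langle w,\Phi\rangle$ with $\|w\|_2\le1$ lie in the convex hull of one dictionary of size at most $M$, bounded by $B/2$.

*Proof.* If $d=2$, let $w$ range over the vertices of an equilateral triangle circumscribed about the unit disc.

Otherwise $4d\le M$. Kashin's theorem [13] gives a linear map $A:\mathbb R^d\to\mathbb R^{2d}$ with $c\|w\|_2\le\|Aw\|_1\le\|w\|_2$. By Hahn–Banach, there are vectors $z(x,k)$ with $\|z\|_\infty\le\kappa B/c$ and $\langle z,Aw\rangle=\langle\Phi,w\rangle$ for all $w$. Use the $4d$ functions $\alpha\pm z_j$, and take $\kappa$ small. ∎

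**Many labels.** Put $h=\min\{d,n\}$, $D=\lfloor d/h\rfloor$ and $b=\kappa B/\sqrt h$. Then $h\asymp m$, $D\asymp M/m$ and $b/D\asymp v$. Let $N=\min\{K,\lfloor(1+v)^{cD}\rfloor\}$ for a small constant $c\le1/4$, and suppose first that $N\ge2$.

By the volume bound, the unit ball of $\mathbb R^D$ contains points $u_1,\dots,u_N$ at mutual distance at least $N^{-1/D}$. Give each covariate $x\in[h]$ probability $1/(2n)$, with label uniform on $\mathcal Y_{g(x)}$, where $g$ is uniform on $[N]^h$. Put the remaining mass on a dummy covariate where all scores are zero and the label is uniform on $[K]$. The excess loss there is nonnegative.

For $k\in\mathcal Y_l$, let $\Phi(x,k)$ equal $\kappa Bu_l$ in the $x$th block of $D$ coordinates and zero elsewhere, and let $\alpha(x,k)=-b\|u_l\|_2^2/2$. For spare labels, put $\Phi=0$ and $\alpha=-b$. The vector $w=h^{-1/2}(u_{g(1)},\dots,u_{g(h)})$, padded with zeros, has norm at most one. It gives group $l$ the score
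$$\tfrac b2\big(\|u_{g(x)}\|_2^2-\|u_{g(x)}-u_l\|_2^2\big).$$
The margin is therefore at least $bN^{-2/D}/2$. Moreover,
$$\frac{\ln N}D\,N^{2/D}\le c\sqrt{1+v}\,\ln(1+v)\le cv.$$
Since $b/D\asymp v$, the margin is at least $5\ln N$ when $c$ is small enough. Lemma 8 and (6) give $\mathcal E\ge h\ln N/(8n)$.

If $N=1$, then $D\ln(1+v)\lesssim1$. Combining with (7), in all cases
$$\mathcal E\gtrsim\frac mn\Big(1+\min\Big\{\ln K,\frac Mm\ln(1+v)\Big\}\Big).\tag{8}$$
If $M\ge n$, then $v\ge1$ and (8) proves the theorem. If $M<n$, then (8) gives
$$\mathcal E\gtrsim\frac Mn\operatorname{Log}\min\{K,v\}.\tag{9}$$

**Many rare covariates.** Assume $M<n$. Now put $h=\lfloor d/2\rfloor$, $b=\kappa B/\sqrt h\asymp v$ and $Q=\lfloor\min\{n/h,b^{1/3}\}\rfloor$. Suppose first that $Q\ge4$.

Give each covariate $(i,j)\in[h]\times[Q]$ probability $1/(2n)$, and put the remaining mass on a dummy covariate as above. Use two label groups. Draw $J_1,\dots,J_h$ independently and uniformly from $[Q]$. Set $g(i,j)=1$ if $j=J_i$, and $g(i,j)=2$ otherwise.

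Let $u_1,\dots,u_Q$ be equally spaced on the unit circle. At $(i,j)$, give $\mathcal Y_1$ the score
$$b\big(\langle u_{J_i},u_j\rangle-\cos^2(\pi/Q)\big).$$
Give $\mathcal Y_2$ its negative, and give a spare label the score zero. Lemma 8 applies with $w=h^{-1/2}(u_{J_1},\dots,u_{J_h})$. The margin is at least $b\sin^2(\pi/Q)\ge4b/Q^2\ge4Q$. By (F2), the loss of this score at each $(i,j)$ is at most $\ln a+4e^{-4Q}$.

Fix $i$, and let $U$ be the set of $j$ for which $(i,j)$ is absent from the sample. Then $U$ is independent of $J_i$, and $\mathbb E|U|\ge Q/2$. When $J_i\in U$, its posterior is uniform on $U$. By subadditivity, the posterior entropies of $g(i,1),\dots,g(i,Q)$ then sum to at least $\ln|U|$. By Jensen's inequality, their expected sum is at least
$$\mathbb E\Big[\frac{|U|}Q\ln|U|\Big]\ge\frac12\ln\frac Q2\ge\frac14\ln Q.$$
Thus (F1) gives
$$\mathcal E\ge\frac h{2n}\Big(\frac14\ln Q-4Qe^{-4Q}\Big)\gtrsim\frac Mn\ln Q.$$
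Using (7) when $Q<4$, we obtain
$$\mathcal E\gtrsim\frac Mn\operatorname{Log}\min\{n/M,v\}.\tag{10}$$
Finally,
$$\operatorname{Log}\min\{nK/M,v\}\le\operatorname{Log}\min\{K,v\}+\operatorname{Log}\min\{n/M,v\}.$$
So (9) and (10) complete the proof of Theorem 1. ∎

## 5. The 0/1 loss

Cohen et al. [5] build a finite cover by sample compression, learn a list of candidate labels by multiplicative weights, and then learn within that list. We start from this scheme. To remove the logarithms, we learn nested lists of all dyadic sizes and chain across them.

We use the theorem of Li, Long and Srinivasan [15]. Let a class of sets have VC dimension at most $v$, and let $\alpha,\nu,\delta\in(0,1/2]$. Let $\hat P$ be the empirical measure of at least $C(v\ln(1/\nu)+\ln(1/\delta))/(\alpha^2\nu)$ independent examples. Then, with probability at least $1-\delta$, every set $E$ in the class satisfies
$$|\hat P(E)-P(E)|\le\alpha\big(\hat P(E)+P(E)+\nu\big).\tag{11}$$

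Classifiers in this section may abstain, which counts as an error. Abstentions of the final classifier can be replaced by any label.

**Lemma 9.** Let $\mathcal H$ be a finite set of classifiers and let $0<\gamma<1$. From $s$ examples, one can construct lists $L(x)\subseteq\{h(x):h\in\mathcal H\}\cap[K]$ with $|L(x)|\le1/\gamma$ such that, with probability at least $1-|\mathcal H|^2e^{-\gamma s}$,
$$P\big(h(X)=Y\notin L(X)\big)\le8\gamma\qquad\text{for all }h\in\mathcal H.$$

*Proof.* Start with weights $W_1(h)=1$, and define
$$\pi_t(y|x)=\frac{\sum_hW_t(h)\mathbf 1\{h(x)=y\}}{\sum_hW_t(h)},\qquad r_t(h)=\frac{\gamma\mathbf 1\{h(X_t)=Y_t\}}{\gamma+\pi_t(Y_t|X_t)}\in[0,1].$$
Update by $W_{t+1}(h)=W_t(h)(1+r_t(h))$. The weighted average of $r_t$ is at most $\gamma$, so $W_{s+1}(h)\le|\mathcal H|e^{\gamma s}$.

Let $\bar r_t(h)$ be the conditional expectation of $r_t(h)$ given the past. Since $1/(1+r)\le1-r/2$ on $[0,1]$, iterated conditioning gives
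$$\mathbb E\Big[\exp\Big(\tfrac12\sum_t\bar r_t(h)\Big)\Big/W_{s+1}(h)\Big]\le1.$$
By Markov's inequality and a union bound, with the stated probability, $\sum_t\bar r_t(h)\le4\gamma s$ for all $h$.

Put $\bar\pi=s^{-1}\sum_t\pi_t$. On this event, Jensen's inequality gives
$$\int\frac{\mathbf 1\{h(x)=y\}}{\gamma+\bar\pi(y|x)}\,dP(x,y)\le4.$$
Take $L(x)=\{y:\bar\pi(y|x)>\gamma\}$. Outside the list, the denominator is at most $2\gamma$. ∎

### Proof of Theorem 2

Fix a real parameter $d\ge M$, and put $\varepsilon=\sqrt{d/n}$ and $J=\lfloor\log_2(1/\varepsilon)\rfloor$. We may assume that $\varepsilon$ is below a small universal constant, since otherwise the bounds are trivial. Split the sample into three parts of size $n'=\lfloor n/3\rfloor$.

**Step 1: a finite set of parameters.** We use a variant of the compression scheme of [6] that handles ties. Let $S$ be a set of examples on which some $h_\theta$ is correct. Consider the points $(\tau,\theta)\in[0,1]\times\Delta_M$ satisfying
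$$f_{\theta,y}(x)-f_{\theta,k}(x)\ge\tau\mathbf 1\{k<y\}\qquad\text{for all }(x,y)\in S,\ k\in[K].$$
Let $(\tau(S),\theta(S))$ be the lexicographically largest such point. Then $\tau(S)>0$, so $h_{\theta(S)}$ is correct on $S$.

Each example defines a convex subset of the $M$-dimensional set $[0,1]\times\Delta_M$. The points lexicographically larger than the optimum form one more convex set, and all these sets have empty intersection. By Helly's theorem, some subfamily of at most $M+1$ sets has empty intersection, and it must include the last set. Hence $\theta(S)=\theta(S')$ for some $S'\subseteq S$ with $|S'|\le M$.

Let $T$ consist of all $\theta(S')$ for such subsets $S'$ of the first part, with $|S'|\le M$. Then $\ln|T|\le M\ln(en/M)\lesssim dJ$.

Fix $\theta^*$ with error within $\varepsilon$ of the infimum. Some $\theta(S')\in T$ is correct on every example of the first part on which $h_{\theta^*}$ is correct. For a fixed index set defining $S'$, consider the region where $h_{\theta^*}$ is correct and $h_{\theta(S')}$ is wrong. The probability that this region has mass above $\varepsilon$ and contains none of the remaining examples is at most $e^{-\varepsilon(n'-M)}$. By a union bound, except with probability
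$$(en/M)^Me^{-\varepsilon(n'-M)}\le e^{CdJ-cd/\varepsilon}\le e^{-d-J},$$
the set $T$ contains a parameter with excess error at most $2\varepsilon$.

**Step 2: nested lists.** Put $L_{J+1}(x)=[K]$ and $L_0(x)=\varnothing$. Let $h_{\theta,j}(x)$ be the smallest maximizer of $f_{\theta,k}(x)$ over $k\in L_j(x)$, abstaining if the list is empty. In particular, $h_{\theta,J+1}=h_\theta$.

For $j=J,J-1,\dots,1$, construct $L_j$ by Lemma 9 with $\mathcal H=\{h_{\theta,j+1}:\theta\in T\}$ and $\gamma=2^{-j}$. Use $\lfloor n'/J\rfloor$ fresh examples from the second part each time. Then $L_j(x)\subseteq L_{j+1}(x)$ and $|L_j(x)|\le2^j$. Since $2^{-j}\ge\varepsilon$, the total failure probability is at most
$$J|T|^2e^{-\varepsilon\lfloor n'/J\rfloor}\le e^{CdJ-cd/(\varepsilon J)}\le e^{-d-J}.$$

Define the set of correctly classified examples, and the gain and loss from enlarging the list:
$$A_{\theta,j}=\{(x,y):h_{\theta,j}(x)=y\},\qquad U_{\theta,j}=A_{\theta,j}\setminus A_{\theta,j-1},\qquad V_{\theta,j}=A_{\theta,j-1}\setminus A_{\theta,j}.$$
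A label that wins in $L_j(x)$ and belongs to $L_{j-1}(x)$ also wins in $L_{j-1}(x)$. Therefore Lemma 9 gives
$$P(U_{\theta,j})\le16\cdot2^{-j}\qquad(\theta\in T,\ 1\le j\le J+1),\tag{12}$$
where the case $j=1$ is trivial. In particular, passing from $h_\theta$ to $h_{\theta,J}$ increases the error by at most $8\cdot2^{-J}\le16\varepsilon$.

**Step 3: selection.** Let $\hat P$ be the empirical measure of the third part. Output a classifier $h_{\theta,k}$ that maximizes $\hat P(A_{\theta,k})$ over $T\times\{0,\dots,J\}$.

Condition on the first two parts, assuming that Steps 1 and 2 succeed. For $j\le J$, membership of $(x,y)$ in $U_{\theta,j}$ or $V_{\theta,j}$ is determined by at most $4^j$ linear comparisons between labels in $L_j(x)$. By (S), these sets have at most $2(ev4^j/M)^M$ traces on any $v\ge M$ points. Their VC dimension is therefore $O(Mj)$.

Fix $0\le u\le J$. Apply (11) at level $j$ with
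$$\nu=2^{-j},\qquad\delta=2^{-j}e^{-d-u},\qquad\alpha=\alpha_j=Cj2^{j/2}\sqrt{(d+u)/n}.$$
We have $\alpha_j\lesssim J^{3/2}2^{-J/2}$, so $\alpha_j\le1/2$ for small $\varepsilon$. With probability at least $1-e^{-d-u}$, inequality (11) holds at all levels.

On this event, for every set $E$ at level $j$, each of $P(E)$ and $\hat P(E)$ is at most three times the other plus $2^{-j}$. Consequently,
$$\min\{P(E),\hat P(E)\}\le98\cdot2^{-j}\quad\Longrightarrow\quad|\hat P(E)-P(E)|\lesssim\alpha_j2^{-j}.\tag{13}$$
Also, (12) gives $Q(U_{\theta,j})\le49\cdot2^{-j}$ for $j\le J$, for both $Q=P$ and $Q=\hat P$.

The sets $V_{\theta,j}$ need not be small in general, but they are small for a maximizer. Let $Q\in\{P,\hat P\}$, and let $(\theta,k)$ maximize $Q(A_{\theta,k})$. For $1\le j\le k$, comparison with $(\theta,j-1)$ gives
$$0\le Q(A_{\theta,k})-Q(A_{\theta,j-1})=\sum_{i=j}^k\big(Q(U_{\theta,i})-Q(V_{\theta,i})\big).$$
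Hence $Q(V_{\theta,j})\le\sum_{i=j}^kQ(U_{\theta,i})\le98\cdot2^{-j}$. So (13) applies to both $U_{\theta,j}$ and $V_{\theta,j}$ for all $j\le k$. Since $A_{\theta,0}=\varnothing$, telescoping gives
$$|\hat P(A_{\theta,k})-P(A_{\theta,k})|\lesssim\sum_{j\ge1}j2^{-j/2}\sqrt{\frac{d+u}n}\lesssim\sqrt{\frac{d+u}n}.$$

This holds for both the empirical maximizer and the population maximizer. The population maximizer has excess error at most $18\varepsilon$, by Steps 1 and 2. Thus, for every $u\in[0,J]$,
$$\Pr\Big(\text{excess error of }\hat h>C\sqrt{(d+u)/n}\Big)\le3e^{-d-u}.\tag{14}$$

The algorithm does not depend on $u$. Taking $d=M$ and integrating (14) gives the bound in expectation, because the excess error is at most one and $e^{-J}\le2\varepsilon$. Taking $d=M+\ln(1/\delta)$ and $u=0$ gives the bound in probability.

For comparison with all of $\mathbb R^M$, use the dictionary $\{\pm f_j\}$. Its convex hull contains a positive multiple of every $f_\theta$, and positive scaling does not change $h_\theta$.

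For the lower bound, take the functions $\pm\mathbf 1\{x=i\}(e_1-e_2)$ with $i\le\lfloor M/2\rfloor$. Their convex hull shatters $\lfloor M/2\rfloor$ points using labels $1$ and $2$. The classical agnostic lower bound $c\min\{1,\sqrt{v/n}\}$ for binary classes of VC dimension $v$ (see [7]) completes the proof. ∎

## References

1. F. Abramovich and O. Davidovitch-Servadio. Optimal aggregation in multiclass classification. arXiv preprint, October 2026.
2. F. Bach. Self-concordant analysis for logistic regression. *Electron. J. Stat.*, 2010.
3. H. Brascamp and E. Lieb. On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.*, 1976.
4. O. Catoni. *Statistical Learning Theory and Stochastic Optimization*. Springer, 2004.
5. A. Cohen, L. Erez, S. Hanneke, T. Koren, Y. Mansour, S. Moran and Q. Zhang. Sample complexity of agnostic multiclass classification: Natarajan dimension strikes back. arXiv:2511.12659.
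6. A. Daniely and S. Shalev-Shwartz. Optimal learners for multiclass problems. *COLT*, 2014. arXiv:1405.2420.
7. L. Devroye and G. Lugosi. Lower bounds in pattern recognition and learning. *Pattern Recognition*, 1995.
8. M. Drmota, P. Jacquet and W. Szpankowski. Sharp minimax regret for general classes with unbounded weights. arXiv:2612.12938.
9. D. Foster, S. Kale, H. Luo, M. Mohri and K. Sridharan. Logistic regression: the importance of being improper. *COLT*, 2018.
10. M. Høgsgaard, P. Rebeschini and T. Wegel. Aggregation with exponential weights is optimal in expectation. arXiv:2607.02247.
11. S. Kakade and A. Ng. Online bounds for Bayesian algorithms. *NIPS*, 2004.
12. A. Kalai and S. Vempala. Simulated annealing for convex optimization. *Math. Oper. Res.*, 2006.
13. B. Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. *Izv. Akad. Nauk SSSR Ser. Mat.*, 1977.
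14. X. Li, A. Han, J. Jiang and J. Gao. Optimistic rates for multiclass PAC learning. arXiv:2608.10869.
15. Y. Li, P. Long and A. Srinivasan. Improved bounds on the sample complexity of learning. *J. Comput. Syst. Sci.*, 2001.
16. J. Mourtada and S. Gaïffas. An improper estimator with optimal excess risk in misspecified density estimation and logistic regression. *JMLR*, 2022.
17. C. Pabbaraju. The optimal sample complexity of multiclass and list learning. arXiv:2604.24749.
18. J. Qian, A. Rakhlin and N. Zhivotovskiy. Refined risk bounds for unbounded losses via transductive priors. arXiv preprint, 2024.
19. A. Tsybakov. Optimal rates of aggregation. *COLT*, 2003.
20. Y. Yang. Mixing strategies for density estimation. *Ann. Statist.*, 2000.
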